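# Invariant Tests for Correlation of Gaussian Vectors Are Not Minimax

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard tests for correlation among Gaussian vectors are invariant under invertible linear transformations of each vector. The Hunt–Stein theorem does not apply to this group, so it does not tell us whether invariance costs any worst-case power. We prove that it does. For two vectors of dimension at least two, no invariant test is maximin against the alternative that the largest canonical correlation is at least $\rho$. This holds for real and complex data, for every level, for every $\rho\in(0,1)$, and for every sample size that gives a nonsingular sample covariance matrix. For two or more vectors of dimension at least three that observe a common source, we prove more. On any compact range of positive signal-to-noise ratios, every invariant test is beaten at all alternatives by a single test of the same size. This includes the generalized likelihood ratio test and the locally most powerful invariant test. The same conclusions hold for the multivariate analysis of variance.

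**Index Terms:** Admissibility, canonical correlations, Hunt–Stein theorem, invariance, MANOVA, minimax test.

## I. Introduction

When Gaussian vectors with unknown covariance matrices are tested for correlation, there is no uniformly most powerful test. The usual remedy is to consider only tests that are unchanged by an invertible linear transformation of each vector. This class contains the generalized likelihood ratio test (GLRT) and every test based on sample canonical correlations. Ramírez, Vía, Santamaría and Scharf [1] showed that, when permutations of the vectors are included in the group, the Frobenius norm of the sample coherence matrix gives the locally most powerful invariant test (LMPIT).

Optimality within this class leaves open whether a better detector lies outside it. For an amenable group, the Hunt–Stein theorem [2, Ch. 8] guarantees that some invariant test is *maximin*, or minimax: it maximizes the minimum power among all tests of the given level. The general linear group is not amenable in dimension two or more. We show that the conclusion of the theorem fails for testing independence of two vectors and for the multivariate analysis of variance (MANOVA).

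### A. Related works and main contributions

Stein showed that full linear invariance can lose power in a test on the scale factor between two covariance matrices [3, Example 6.5]. A similar loss occurs in covariance estimation [4].

For independence and for linear hypotheses, the classical results are positive. Giri, Kiefer and Stein [5] and Giri and Kiefer [6] proved that the $T^2$ and $R^2$ tests are minimax in the first nontrivial cases. Shalaevskii [7] and Khalfina [8] continued this work. All these results concern a scalar maximal invariant. For a vector-valued maximal invariant, Schwartz [9] obtained invariant tests that are locally minimax, and Kiefer and Schwartz [10] proved that the GLRT is admissible. Recently, Lindon [11] showed that fully invariant e-values in multivariate regression can fail to be growth-optimal, which is a different criterion. We know of no earlier result that decides the exact maximin problems considered here.

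The difficulty is that an invariant test might be optimal against some nonuniform mixture of signal directions. This is what happens in [5] and [6], so all such mixtures must be excluded. Our contributions are the following.

- **Latent signal model.** For one source with given signal-to-noise ratios (SNRs), every invariant test is strictly dominated as soon as two of the vectors have dimension at least two (Theorem 1). In dimension at least three, one test dominates it over any prescribed compact range of positive SNRs (Theorem 2).
- **Correlation test.** For two vectors of dimension at least two and an unstructured covariance matrix, no invariant test is maximin against a lower bound on the largest canonical correlation (Theorem 3).
- **Linear hypothesis.** All three statements hold for MANOVA (Theorem 4).

Section II reduces the problem by the triangular group. Sections III and IV treat correlation and MANOVA, respectively. Section V gives an explicit improvement on the LMPIT, and Section VI concludes.

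### B. Notation

The data lie in $\mathbb F=\mathbb R$, with $b=1/2$, or are circular in $\mathbb F=\mathbb C$, with $b=1$. In the real case "unitary" means orthogonal. A *standard* matrix has independent entries with density proportional to $e^{-|x|^2}$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $e_i$ for a coordinate vector, and $(a)_j=a(a+1)\cdots(a+j-1)$. Gamma distributions have unit scale. Tests may be randomized, and their size is always some $\alpha\in(0,1)$.

## II. Invariant Tests: Reduction by the Triangular Group

Let $x_k\in\mathbb F^{N_k}$, $k=1,\dots,L$, with $L\ge2$, be zero-mean jointly Gaussian vectors. Their stack $x$ has dimension $n=\sum_kN_k$ and positive definite covariance $R$. From $M\ge n$ independent samples $x[m]$ we test

$$\mathcal H_0:\ R\text{ is block-diagonal}.$$

A test is *invariant* if it is unchanged by $x\mapsto Gx$ for every invertible block-diagonal $G$. Let $\mathcal K$ be the subgroup with unitary blocks. Let $\mathcal T$ be the subgroup with lower triangular blocks and positive diagonal. There is a unique factorization

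$$b\sum_{m=1}^M x[m]x[m]^H=TCT^H,\qquad T\in\mathcal T,\quad C\in\mathcal C,\tag{1}$$

where $\mathcal C$ is the set of positive definite matrices with identity diagonal blocks. It is open and convex in the off-diagonal blocks. Thus $C$ is the sample coherence matrix computed with Cholesky factors.

A test that depends only on $C$ is $\mathcal T$-invariant, so its false-alarm probability is constant on $\mathcal H_0$. To compute its power, we may transform $R$ by $\mathcal T$ so that $S=R^{-1}$ belongs to $\mathcal C$. We call this $S$ the normalized parameter.

Averaging an invariant test over unitary combinations of the samples preserves its power and makes it a function of (1). We may therefore identify invariant tests with functions satisfying $\phi(KCK^H)=\phi(C)$ for all $K\in\mathcal K$.

When $R=I$, the matrices $T_1,\dots,T_L,C$ are independent, and $C$ has a positive $\mathcal K$-invariant density on $\mathcal C$. The block $T_k$ has the Bartlett law, which is the law of the Cholesky factor of $X^HX$ for a standard $M\times N_k$ matrix $X$. Expectations over $T$ always refer to this law.

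**Lemma 1.** *The likelihood ratio of $C$ at the normalized parameter $S$ is*

$$\Lambda_S(C)=\det(S)^{bM}\,E\exp\{-\operatorname{tr}[(S-I)TCT^H]\}.\tag{2}$$

*For a probability measure $\pi$ with compact support in $\mathcal C$, the mixture $\Lambda_\pi=\int\Lambda_S\,d\pi(S)$ is real analytic on $\mathcal C$.*

*Proof.* Formula (2) is the null conditional expectation of the full likelihood ratio given $C$. After the Bartlett density is included, the exponent is
$$-\operatorname{tr}(STCT^H)\le-\lambda_{\min}(S)\lambda_{\min}(C)\|T\|^2.$$
Hence $\Lambda_\pi$ is the Laplace transform of a positive measure and is finite on the open set $\mathcal C$. It is therefore analytic there. ∎

We write $\bar\Lambda_\pi(C)=\int_{\mathcal K}\Lambda_\pi(KCK^H)\,dK$, where $dK$ is Haar probability measure.

## III. Tests for Correlation of Gaussian Vectors

### A. Latent Signal Model

Consider the latent signal model of [1] with one source,

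$$R=hh^H+D,\qquad \gamma_k=h_k^HD_k^{-1}h_k>0.$$

The channel $h$ and the positive definite block-diagonal matrix $D$ are unknown, and $\gamma_k$ is the SNR of the $k$th vector. For a compact set $\Gamma\subset(0,\infty)^L$, let $\mathcal H_\Gamma$ be the alternative $(\gamma_1,\dots,\gamma_L)\in\Gamma$.

By the Sherman–Morrison formula, the normalized parameters have off-diagonal blocks

$$S_{kl}=-s_ks_lu_ku_l^H,\qquad s_k^2=\frac{\gamma_k}{1+\sum_{l\ne k}\gamma_l},$$

where the $u_k$ are arbitrary unit vectors. These parameters form a compact set $\Theta_\Gamma\subset\mathcal C$, and (2) becomes

$$\Lambda_S(C)=c_\gamma\,E\exp\Big\{\sum_{k\ne l}s_ks_l\,w_k^HC_{kl}w_l\Big\},\qquad w_k=T_k^Hu_k.\tag{3}$$

Here $c_\gamma>0$ depends only on the SNRs, and $\|w_k\|^2\sim\mathrm{Gamma}(bM)$ for every $u_k$.

Averaging over $\mathcal K$ gives the $w_k$ independent uniform directions. The exponent in (3) is linear in $C-I$. After averaging, it has mean zero and is nondegenerate unless $C=I$. Consequently $\bar\Lambda_\pi$ is strictly convex, has its minimum at $I$, and has positive derivative along every ray leaving $I$, except at $I$ itself.

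We say that $\phi_0$ is *strictly dominated* on a set of alternatives if there are $\varepsilon>0$ and a test $\phi(C)$ of the same size whose power exceeds that of $\phi_0$ by at least $\varepsilon$ throughout the set. The next lemma is the necessity half of the approach of [5].

**Lemma 2.** *Suppose that an invariant test $\phi_0$ is not strictly dominated on $\mathcal H_\Gamma$. Then there are a probability measure $\pi$ on $\Theta_\Gamma$ and a number $\kappa>\bar\Lambda_\pi(I)$ such that*

$$\Lambda_\pi=\kappa\quad\text{on the nonempty set}\quad\mathcal Z=\{C\in\mathcal C:\bar\Lambda_\pi(C)=\kappa\}.\tag{4}$$

*Proof.* Let $\beta_\phi$ denote power. As $\phi(C)$ ranges over tests of size $\alpha$, the differences $\beta_\phi-\beta_{\phi_0}$ form a convex set of continuous functions on $\Theta_\Gamma$. This set misses the open cone of strictly positive functions. Hahn–Banach separation gives a probability measure $\pi$ with $\int(\beta_\phi-\beta_{\phi_0})\,d\pi\le0$ for all such $\phi$.

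Thus $\phi_0$ is most powerful against $\Lambda_\pi$. This function is analytic and nonconstant, so its level sets are null. By the Neyman–Pearson lemma, $\phi_0=\mathbf 1\{\Lambda_\pi>\kappa\}$ almost everywhere for some $\kappa$.

By invariance, for each $K\in\mathcal K$ the open set $\{C:\Lambda_\pi(C)>\kappa>\Lambda_\pi(KCK^H)\}$ is null, hence empty. It follows that $\Lambda_\pi(C)>\kappa$ implies $\bar\Lambda_\pi(C)>\kappa$, and likewise with the inequalities reversed. Both cases occur because $0<\alpha<1$, and the lemma follows. ∎

The obstruction to (4) is that a Bartlett factor cannot produce a uniformly distributed direction at very small or very large norms.

**Lemma 3.** *Let $T$ be a $p\times p$ Bartlett factor with $M>p\ge2$. For a unit vector $u$, put*

$$w=T^Hu,\qquad \zeta=\frac{|e_p^Hw|^2}{\|w\|^2},\qquad \mu_m=\mathrm{Beta}\big(b(m-p+1),\,b(p-1)\big).$$

*The conditional law of $\zeta$ given $\|w\|^2=r$ converges weakly as $r\to0$, and also as $r\to\infty$. Each limit is either the point mass $\delta_0$ or $\mu_M$. No mixture of these two laws equals $\mu_p$, which is the law of $\zeta$ for a uniform direction.*

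*Proof.* Realize $TT^H=X^HX$ with $X$ standard. The QR factorization gives
$$\|w\|=\|Xu\|,\qquad |e_p^Hw|=\operatorname{dist}(Xu,\,Xe_p^\perp).$$
Given $\|w\|^2=r$, we have $X=X_0+\sqrt r\,yu^H$. Here $X_0=X(I-uu^H)$, and $y$ is an independent uniform unit vector in $\mathbb F^M$. Hence $\zeta=\operatorname{dist}^2(y,Xe_p^\perp)$.

Let $r\to0$. If $u\in e_p^\perp$, then $\zeta=0$. Otherwise $Xe_p^\perp$ converges to the $(p-1)$-dimensional space $X_0e_p^\perp$. This space is independent of $y$, so the limit law is $\mu_M$.

Let $r\to\infty$. If $u$ is parallel to $e_p$, then $Xe_p^\perp=X_0e_p^\perp$, and the law is $\mu_M$ for all $r$. Otherwise choose $v\in e_p^\perp$ with $u^Hv=1$. Then $Xv=X_0v+\sqrt r\,y$, so $\zeta\le\|X_0v\|^2/r\to0$.

Finally, $\mu_p$ has no atom and differs from $\mu_M$. ∎

**Theorem 1.** *Let $N_1,N_2\ge2$, and let $\Gamma$ consist of any one point of $(0,\infty)^L$. Every invariant test is strictly dominated on $\mathcal H_\Gamma$.*

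*Proof.* See Appendix A. ∎

**Theorem 2.** *Let $N_1\ge3$ and $N_2+\dots+N_L\ge3$. For every compact $\Gamma\subset(0,\infty)^L$, every invariant test is strictly dominated on $\mathcal H_\Gamma$.*

*Proof.* See Appendix B. ∎

**Remark 1.** Under either theorem, no invariant test is admissible, maximin or most stringent against $\mathcal H_\Gamma$. This covers the LMPIT, the GLRT, and the most powerful invariant test for any prior on $\Gamma$. The dominating test may depend on $\Gamma$, so there is no conflict with the admissibility of the GLRT against the unrestricted alternative [10].

### B. Unstructured Covariance Matrices

Now let $L=2$, and let $\rho_1\ge\rho_2\ge\cdots$ be the population canonical correlations. They are the singular values of $S_{12}$. For $\rho\in(0,1)$ consider

$$\mathcal H_\rho:\ \rho_1\ge\rho,$$

with no other restriction on $R$. When one vector is a scalar, this is the multiple-correlation alternative studied in [6].

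To pass from one source to $\mathcal H_\rho$ we need an auxiliary monotonicity property. Results of this kind go back to [13] and [14].

**Lemma 4.** *If an invariant test is nondecreasing in each sample canonical correlation, then its power is nondecreasing in each population canonical correlation.*

*Proof.* See Appendix C. ∎

**Theorem 3.** *Let $N_1,N_2\ge2$, $M\ge N_1+N_2$ and $\alpha,\rho\in(0,1)$. There is a test $\phi(C)$ of size $\alpha$ such that*

$$\inf_{\mathcal H_\rho}\beta_\phi\;>\;\sup_{\substack{\phi'\text{ invariant}\\ \text{of level }\alpha}}\ \inf_{\mathcal H_\rho}\beta_{\phi'}.$$

*Proof.* The covariances with canonical correlations $(\rho,0,\dots,0)$ form a single orbit $\mathcal O$ of the block-diagonal group. This orbit equals $\mathcal H_\Gamma$ for any one-point set $\Gamma$ with $s_1s_2=\rho$. On $\mathcal O$ the function $\bar\Lambda=\bar\Lambda_\pi$ does not depend on $\pi$, so the most powerful invariant test is $\phi_0=\mathbf 1\{\bar\Lambda>\kappa\}$. Its power $\beta_0>\alpha$ on $\mathcal O$ is an upper bound for the right-hand side.

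As a function of the singular values of $C_{12}$, $\bar\Lambda$ is convex and even in each argument. Lemma 4 therefore applies to $\phi_0$. Regard its power $\beta(\rho_1,\rho_2,\dots)$ as a symmetric analytic function of unordered arguments.

The function $t\mapsto\beta(t,0,\dots,0)$ is nondecreasing, analytic and nonconstant, hence strictly increasing. The same holds for $t\mapsto\beta(\rho,t,0,\dots,0)$, because for $t>\rho$ it is at least $\beta(t,0,\dots,0)>\beta_0$.

By Theorem 1 and continuity, there are $\varepsilon,\eta>0$ and a test $\phi_1(C)$ of size $\alpha$ with power at least $\beta_0+\varepsilon$ on

$$\mathcal U=\{\rho\le\rho_1<\rho+\eta,\ \rho_2<\eta\}.$$

By monotonicity, the power of $\phi_0$ is at least $\beta_0$ on $\mathcal U$. It is at least $\beta_0+\varepsilon'$ on $\mathcal H_\rho\setminus\mathcal U$, for some $\varepsilon'>0$. The test $(1-t)\phi_0+t\phi_1$ then has minimum power at least
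$$\min\{\beta_0+t\varepsilon,\ (1-t)(\beta_0+\varepsilon')\},$$
which exceeds $\beta_0$ for small $t>0$. ∎

## IV. Tests for the Multivariate Linear Hypothesis

In the canonical form of MANOVA we observe a $p\times M$ matrix $X=[X_a\ X_e]$ with independent Gaussian columns and unknown common covariance $\Sigma$. The $p\times q$ block $X_a$ has mean $\Xi$, the block $X_e$ has mean zero, and $M\ge p+q$. The null hypothesis is $\Xi=0$.

Invariance now refers to $X\mapsto[GX_aQ\ \ GX_e]$, with $G$ invertible and $Q$ unitary. The noncentrality roots are the eigenvalues of $\Sigma^{-1}\Xi\Xi^H$. We put $bXX^H=TT^H$ and $C=\sqrt b\,T^{-1}X_a$.

**Theorem 4.** *Let $p,q\ge2$, $\alpha\in(0,1)$ and $\delta>0$.*

1. *Every invariant test is strictly dominated on the alternatives whose only nonzero root is $\delta$.*
2. *If $p,q\ge3$, the same holds when this root ranges over any compact subset of $(0,\infty)$.*
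3. *Against the alternative that the largest root is at least $\delta$, some test of size $\alpha$ has minimum power strictly above the supremum attainable by invariant tests of level $\alpha$.*

*Proof.* Tests based on $C$ are invariant under triangular $G$, so we may take $\Sigma=I$. Under the null hypothesis, $T$ has the Bartlett law and is independent of $C$. The matrix $C$ has a positive density on the open unit ball of the operator norm, invariant under left and right unitary multiplication.

For $\Xi=\sqrt\delta\,uz^H$ with unit vectors $u$ and $z$, conditioning as in Lemma 1 gives

$$\Lambda(C)=e^{-\rho^2}E\exp\{2\rho\operatorname{Re}(w^HCz)\},\qquad w=T^Hu,\quad\rho^2=b\delta.\tag{5}$$

This is (3) for $L=2$, with $w_2$ replaced by the unit vector $z$. The proof of Lemma 2 applies with the origin in place of $I$. Appendices A and B are written to cover (5), which gives parts 1 and 2. Appendix C also proves Lemma 4 for the sample and noncentrality roots. Part 3 then follows exactly as in Theorem 3. ∎

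In particular, the tests of Wilks, Pillai, Lawley–Hotelling and Roy all fail to be maximin against the alternative in part 3.

## V. An Explicit Example

The dominating tests above come from a separation argument. For close alternatives with equal canonical correlations, an improvement can be written down directly.

Let $L=2$ and $N_1=N_2=N\ge2$, and let all canonical correlations equal $\epsilon$. Consider the statistics

$$V_a=\sum_{i=1}^Na_i\,(C_{12}C_{12}^H)_{ii}.$$

The LMPIT of [1] uses $a=\mathbf 1$. We compare it with $a_i^*=M+N+1-2i$, the constants that also appear in [4].

Here $S_{12}$ is $\epsilon$ times a unitary matrix. For functions of $C_{12}C_{12}^H$, we may average (2) over right unitary multiplications of $C_{12}$. The odd terms in $\epsilon$ then vanish, and the data-dependent quadratic term is proportional to $E\|T_1C_{12}\|^2$. Since $E[T_1^HT_1]=b\operatorname{diag}(a^*)$, the averaged likelihood ratio is

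$$1+c\,\epsilon^2\,(V_{a^*}-E_0V_{a^*})+O(\epsilon^4),\qquad c>0,$$

where $E_0$ is the null expectation. The rejection regions of $V_{a^*}$ and $V_{\mathbf 1}$ differ on a set of positive probability. By the Neyman–Pearson lemma, $V_{a^*}$ therefore beats the LMPIT at the leading order $\epsilon^2$, at every level and uniformly over these alternatives.

The gain can be measured by the deflection, which is the squared mean shift divided by the null variance. Under $\mathcal H_0$, the diagonal of $C_{12}C_{12}^H$ is distributed as $N$ diagonal entries of a uniform rank-$N$ projector in $\mathbb F^M$. The $M$ diagonal entries of that projector are exchangeable and have constant sum, so

$$\operatorname{Cov}_0(V_a,V_{a'})\propto\langle a,a'\rangle:=\sum_ia_ia_i'-\frac1M\sum_ia_i\sum_ia_i'.$$

As $\epsilon\to0$, the ratio of the two deflections tends to

$$\frac{\langle a^*,a^*\rangle\langle\mathbf 1,\mathbf 1\rangle}{\langle a^*,\mathbf 1\rangle^2}=1+\frac{N^2-1}{3M(M-N)}.$$

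For $M=2N$ and large $N$, this ratio approaches $7/6$.

## VI. Conclusions

Full linear invariance costs worst-case power in tests of independence and in MANOVA, at every level and signal strength, once both dimensions are at least two. In the single-source model with dimensions at least three, every invariant detector can be improved throughout any compact range of positive SNRs.

We have not bounded the gain in Theorems 1–4, and the local minimaxity result of [9] suggests that it is of higher order for weak signals. We have also not treated general orbits of higher rank or the alternative $\sum_i\rho_i^2\ge\delta$. The arguments do not apply to two vectors of which one is a scalar.

## Appendix A: Proof of Theorem 1

Suppose that (4) holds. We continue this identity analytically to imaginary sample canonical correlations, where it contradicts Lemma 3. Divide the likelihood ratios and $\kappa$ by the constant factor in (3) or (5), so that $\kappa>1$.

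**Step 1: Extension to the whole level set.** Let $\Delta=C-I$ range over all Hermitian matrices with zero diagonal blocks. Let $\nu(\Delta)$ be the largest eigenvalue of the matrix with blocks $s_ks_l\Delta_{kl}$. That matrix is traceless, so $\nu(\Delta)>0$ for $\Delta\ne0$.

The exponent in (3) is at most $\nu(\Delta)\sum_k\|w_k\|^2$. Hence $\Lambda_\pi$ and $\bar\Lambda_\pi$ are finite and analytic on $\{\nu<1\}$. In $\bar\Lambda_\pi$, the $w_k$ have joint density proportional to
$$\prod_k\|w_k\|^{2b(M-N_k)}e^{-\|w_k\|^2}.$$
Integration along a top eigenvector shows that $\bar\Lambda_\pi=\infty$ when $\nu\ge1$.

Each ray from $I$ therefore meets $\{\bar\Lambda_\pi=\kappa\}$ exactly once, transversally, and within $\{\nu<1\}$. This level set is thus a connected analytic hypersurface. The identity $\Lambda_\pi=\kappa$ extends from its open subset $\mathcal Z$ to all of it.

For (5), the likelihood ratios are entire and their average tends to infinity on each ray, so the same conclusion holds.

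**Step 2: Reduction to two variables.** Put $p=N_1$, $q=N_2$, $\rho=s_1s_2$, $w=w_1$ and $z=w_2$, with the parameter drawn from $\pi$. Set all off-diagonal blocks to zero except

$$C_{12}=C_{21}^H=U\operatorname{diag}(\sigma_1,\sigma_2,0,\dots)V^H,$$

where $U$ and $V$ are unitary. Averaging over $V$ makes $z$ spherically symmetric and independent of $w$. Its squared norm is $\mathrm{Gamma}(bM)$ for (3) and equals $1$ for (5). Define the entire function

$$\psi(y)=E\exp\{2\rho\sqrt y\,\operatorname{Re}(e_1^Hz)\}=\sum_{j\ge0}\frac{E\|z\|^{2j}}{(bq)_j\,j!}(\rho^2y)^j.$$

Its coefficients are positive. For $y\le0$ it is a value of the characteristic function of a variable with a density. Therefore

$$|\psi(y)|\le1\quad(y\le0),\qquad\psi(y)\to0\quad(y\to-\infty).\tag{6}$$

Let $U$ be Haar distributed and independent of $w$, with first columns $U_1,U_2$. For a continuous function $\chi$ of $U$, put

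$$Y=x_1|U_1^Hw|^2+x_2|U_2^Hw|^2,\qquad F_\chi(x_1,x_2)=E[\chi(U)\psi(Y)].$$

Write $F$ for the case $\chi\equiv1$. With $x_i=\sigma_i^2$, spherical symmetry gives

$$\psi(Y)=E_z\exp\Big\{2\rho\sum_{i=1}^2\sigma_i\operatorname{Re}(w^HU_i\,e_i^Hz)\Big\}.$$

This holds first for real $\sigma_i$, and then for complex $\sigma_i$ because both sides are entire. The modulus of the integrand is at most $\exp\{2\rho\max_i|\operatorname{Re}\sigma_i|\,\|w\|\|z\|\}$.

Put $\bar x=\rho^{-2}$ for (3) and $\bar x=\infty$ for (5). The bound shows that $F_\chi$ is holomorphic in $(\sigma_1,\sigma_2)$ on $|\operatorname{Re}\sigma_i|<\sqrt{\bar x}$. It is even in each $\sigma_i$, so it is real analytic in $(x_1,x_2)$ on $(-\infty,\bar x)^2$. Step 1 gives

$$F_\chi(x_1,x_2)=\kappa\,E\chi(U)\quad\text{if }x_1,x_2\in[0,\bar x)\text{ and }F(x_1,x_2)=\kappa.\tag{7}$$

**Step 3: The level curve continues to $x_2=-\infty$.** Let
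$$f(y)=E\,\psi\big(y(|U_1^Hw|^2+|U_2^Hw|^2)\big).$$
Then

$$F(x_1,x_2)=E\,f\big(\tau x_1+(1-\tau)x_2\big),\qquad\tau\sim\mathrm{Beta}(b,b).\tag{8}$$

We have $|f|\le1$ on $(-\infty,0]$, and $f$ increases strictly from $1$ on $[0,\bar x)$. For (3), the coefficient of $(\rho^2y)^j$ in $f$ is

$$\frac{(bM)_j^2\,(2b)_j}{(bp)_j\,(bq)_j\,j!}\ge1,$$

so $f(y)\ge(1-\rho^2y)^{-1}$ on $[0,\bar x)$. Since $E(1-\tau)^{-1}=\infty$, Fatou's lemma shows that $F(x_1,x_2)\to\infty$ as $x_1\uparrow\bar x$, for each fixed $x_2$. For (5), the same limit follows from $f(y)\to\infty$ as $y\to\infty$.

Let $x^*\in(0,\bar x)$ solve $f(x^*)=\kappa$. Then $f-\kappa$ is negative below $x^*$ and positive above it. For $x_2<x^*<x_1<\bar x$, the difference $F-\kappa$ is a positive analytic multiple of

$$J(x_1,x_2)=\int_{x_2}^{x_1}(f(y)-\kappa)\,[(x_1-y)(y-x_2)]^{b-1}dy.$$

We claim that $\partial J/\partial x_1>0$. For $b=1$, this derivative is $f(x_1)-\kappa$. For $b=1/2$, split the integral at $x^*$. The part over $(x_2,x^*)$ has positive derivative, because $f-\kappa<0$ there and the kernel decreases in $x_1$. With $y=x^*+t(x_1-x^*)$, the other part is

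$$\int_0^1(f(y)-\kappa)\sqrt{\frac{y-x^*}{y-x_2}}\;\frac{dt}{\sqrt{t(1-t)}},$$

which is nondecreasing in $x_1$. This proves the claim.

Since $F(x^*,x_2)<\kappa$, for each $x_2<x^*$ there is exactly one $x_1=\xi(x_2)\in(x^*,\bar x)$ with $F=\kappa$. By the implicit function theorem, $\xi$ is analytic. Identity (7) holds on this curve for $0\le x_2<x^*$, and analytic continuation gives

$$F_\chi(\xi(x_2),x_2)=\kappa\,E\chi(U)\qquad\text{for all }x_2<x^*.\tag{9}$$

**Step 4: Only large $\|w\|$ contribute in the limit.** Let $x_2\to-\infty$ with $x_1=\xi(x_2)$. Then $x_1/|x_2|\to0$. This is immediate when $\bar x<\infty$. When $\bar x=\infty$, a sequence with $x_1\ge\varepsilon|x_2|$ would give $F\to\infty$ by (8) and Fatou's lemma, whereas $F=\kappa$.

It follows that $Y\to-\infty$ almost surely. By (6), the event $\{Y\le0\}$ contributes $o(1)$ to (9). Put $\psi_+(y)=\psi(y)\mathbf 1\{y>0\}$ and

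$$\Psi(r)=E[\psi_+(Y)\mid\|w\|^2=r].$$

This function depends on $x_2$. It is nonnegative and nondecreasing in $r$, and $E\Psi(\|w\|^2)\to\kappa$. In particular, $\Psi(r)$ stays bounded for each fixed $r$.

Since $\psi$ has infinitely many positive coefficients, $\psi(y)/\psi(2y)\to0$ as $y\to\infty$. For each $\varepsilon>0$ there is thus a constant $c_\varepsilon$ with $\psi(y)\le c_\varepsilon+\varepsilon\psi(2y)$ for all $y\ge0$. The sign of $Y$ is independent of $\|w\|$, so

$$\Psi(r)\le c_\varepsilon P(Y>0)+\varepsilon\Psi(2r).$$

Hence $\Psi\to0$ uniformly on bounded intervals.

The norm $\|w\|$ is independent of the random parameter. By Lemma 3 and dominated convergence, the law of $\zeta$ given $\|w\|^2=r$ converges as $r\to\infty$ to a mixture $\mu$ of $\delta_0$ and $\mu_M$. Consequently, for every integer $j\ge1$,

$$E\big[\Psi(\|w\|^2)(1-\zeta)^j\big]\to\kappa\int(1-t)^j\,d\mu(t).\tag{10}$$

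**Step 5: The contradiction.** Take $\chi(U)=|e_p^HU_2|^{2j}$. Let $v$ be the normalized projection of $U_2$ on $w^\perp$. On $\{Y>0\}$ we have $|U_2^Hw|^2/\|w\|^2\le x_1/|x_2|$, so $\|U_2-v\|\to0$ uniformly on this event.

Given $w$, $U_1^Hw$ and $U_2^Hw$, the vector $v$ is uniform on the unit sphere of $w^\perp$. The conditional mean of $|e_p^Hv|^{2j}$ is therefore $d_j(1-\zeta)^j$, for a constant $d_j>0$. Combining (9) and (10) gives

$$E\chi(U)=d_j\int(1-t)^j\,d\mu(t).$$

On the other hand, a uniform unit vector can be generated by choosing a uniform direction and then a uniform unit vector orthogonal to it. Hence
$$E\chi(U)=d_j\int(1-t)^j\,d\mu_p(t).$$
The laws $\mu$ and $\mu_p$ on $[0,1]$ thus have the same moments and are equal. This contradicts Lemma 3, and Lemma 2 completes the proof. ∎

## Appendix B: Proof of Theorem 2

Suppose that (4) holds. Put $p=N_1$ and $B=[C_{12}\ \cdots\ C_{1L}]$, and let $C'$ collect the blocks $C_{kl}$ with $2\le k<l$. For (5), take $B=C$. In both cases $B$ has at least three rows and three columns.

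**Lemma 5.** *For every $p\times p$ unitary $U$, we have $\Lambda_\pi(UB,C')=\Lambda_\pi(B,C')$ on $\mathcal C$.*

*Proof.* We first show that the gradient $\nabla_B\bar\Lambda_\pi$ has rank at least that of $B$. Suppose that $e^H\nabla_B\bar\Lambda_\pi=0$ for a unit vector $e$. The function $\bar\Lambda_\pi$ takes the same value at $B$ and at $(I-2ee^H)B$, and its derivative at $B$ toward the second point is zero. By strict convexity the two points coincide, so $e^HB=0$. This proves the rank inequality.

Rays from $I$ cross $\mathcal Z$ transversally, so $\mathcal Z$ contains a point with $\operatorname{rank}B\ge3$. The gradient in $B$ is nonzero there. By the implicit function theorem, such a point $(B_0,C')$ exists for every $C'$ in some open set.

Fix such a point and regard $f=\bar\Lambda_\pi-\kappa$ as a function of $B$. By (4), near $B_0$ we can write
$$\Lambda_\pi-\kappa=fg,$$
with $g$ real-valued and analytic.

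Let $\partial_{ij}$ be the derivative in $B_{ij}$, taken in the Wirtinger sense for complex data. As functions of $B$, both $\Lambda_\pi$ and $\bar\Lambda_\pi$ are mixtures of exponentials $\exp\{2\operatorname{Re}(w^HBz)\}$. Hence $f$ and $fg$ are annihilated by all the operators

$$\mathcal P=\partial_{ij}\partial_{kl}-\partial_{il}\partial_{kj}.$$

These are ultrahyperbolic operators of the type studied by F. John [12]. Write $f_{ij}=\partial_{ij}f$ and $g_{ij}=\partial_{ij}g$. The product rule gives

$$f_{ij}g_{kl}+f_{kl}g_{ij}-f_{il}g_{kj}-f_{kj}g_{il}=0\qquad\text{on }\{f=0\}.\tag{11}$$

These expressions are polarized $2\times2$ minors. Their vanishing is preserved when the same invertible row and column operations are applied to $(f_{ij})$ and $(g_{ij})$. At a given point we may therefore assume that $(f_{ij})$ has $r\ge3$ leading ones on its diagonal and zeros elsewhere.

For any $(i,j)$, choose $t\le r$ with $t\notin\{i,j\}$. Taking $k=l=t$ in (11) gives $g_{ij}=-f_{ij}g_{tt}$. Thus $g_{ij}=0$ unless $i=j\le r$, and $g_{ii}=-g_{tt}$ for all distinct $i,t\le r$. Since $r\ge3$, these entries vanish too.

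It follows that $g$ equals a constant $g_0$ on $\{f=0\}$ near $B_0$. The function $v=f(g-g_0)$ is then divisible by $f^2$ and is annihilated by every $\mathcal P$. If $v\not\equiv0$, write $v=f^d\tilde g$, where $d\ge2$ and $\tilde g$ is not identically zero on $\{f=0\}$. Dividing $\mathcal Pv=0$ by $f^{d-2}$ and restricting to $\{f=0\}$ gives

$$d(d-1)\,(f_{ij}f_{kl}-f_{il}f_{kj})\,\tilde g=0.$$

Some minor is nonzero near $B_0$, so this is impossible. Hence $v\equiv0$.

We have shown that $\Lambda_\pi-\kappa=g_0(\bar\Lambda_\pi-\kappa)$ near $B_0$. By analyticity, this holds on the whole convex slice of $\mathcal C$ with $C'$ fixed. The right-hand side is invariant under $B\mapsto UB$. The lemma therefore holds for an open set of $C'$, and by analyticity on all of $\mathcal C$. ∎

Now set all off-diagonal blocks other than $C_{12}=C_{21}^H$ to zero. Up to a constant, $\Lambda_\pi$ becomes the Laplace transform
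$$E\exp\{2\operatorname{Re}\operatorname{tr}(Z^HC_{12})\},\qquad Z=\rho\,wz^H.$$
Here $w=w_1$, $z=w_2$ and $\rho=s_1s_2$, or they are as in (5). The parameter is drawn from $\pi$ reweighted by the constant factor of the likelihood ratio. We call this probability measure $\pi'$.

By Lemma 5 and uniqueness of Laplace transforms, the law of $Z$ is invariant under left unitary multiplication. Therefore $\zeta=\|e_p^HZ\|^2/\|Z\|^2$ has law $\mu_p$ and is independent of $\|Z\|$.

For $0<t<bM$, reweight the joint law by the integrable factor $\|Z\|^{-2t}=(\rho\|w\|\|z\|)^{-2t}$. By independence, $\zeta$ still has law $\mu_p$. Before reweighting, $w$ and $z$ are independent given the parameter, and the laws of their norms do not depend on it. After reweighting, therefore:

- the parameter has law proportional to $\rho^{-2t}\pi'$;
- $\|w\|^2$ is an independent $\mathrm{Gamma}(bM-t)$ variable;
- the conditional law of $\zeta$ given the parameter and $\|w\|$ is unchanged.

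Let $t\uparrow bM$. Then $\|w\|\to0$ in probability. The law of the parameter converges in total variation, because $\rho$ lies in a compact subset of $(0,\infty)$. By Lemma 3 and dominated convergence, $\mu_p$ is a mixture of $\delta_0$ and $\mu_M$. This is a contradiction, and Lemma 2 completes the proof. ∎

## Appendix C: Proof of Lemma 4

We use the standard comparison argument for eigenvalue diffusions; see also [18].

Let $Z$ be a standard $p\times q$ matrix, and transpose if necessary so that $p\le q$. The ordered eigenvalues of $(\Xi+Z)(\Xi+Z)^H$ have the law at time $1/2$ of the solution of

$$d\lambda_i=2\sqrt{\lambda_i}\,dW_i+d_i(\lambda)\,dt,\qquad d_i(\lambda)=2b\Big(q+\sum_{j\ne i}\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}\Big),$$

started at the eigenvalues of $\Xi\Xi^H$ [15], [16]. The $W_i$ are independent real Brownian motions. This system has a unique strong solution, which is nonnegative and neither explodes nor collides [17].

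Take two solutions driven by the same Brownian motions, with $\lambda_i(0)\le\lambda_i'(0)$ for all $i$ and no ties within either starting point. Since $(\sqrt x-\sqrt y)^2\le|x-y|$, each difference $\lambda_i-\lambda_i'$ has zero local time at zero [19, Ch. IX, §3].

Stop when either solution leaves the convex set where all gaps are at least $\varepsilon$ and all coordinates are at most $1/\varepsilon$. On this set $d_i$ is Lipschitz, and it is nondecreasing in $\lambda_j$ for $j\ne i$. Hence

$$\mathbf 1\{\lambda_i>\lambda_i'\}\big(d_i(\lambda)-d_i(\lambda')\big)\le c_\varepsilon\sum_j(\lambda_j-\lambda_j')^+.$$

Tanaka's formula and Gronwall's inequality show that $E\sum_i(\lambda_i-\lambda_i')^+=0$ for the stopped processes. Letting $\varepsilon\to0$ shows that the order is preserved. Starting points with ties follow by weak continuity in $\Xi$.

For MANOVA with $\Sigma=I$, the sample roots are increasing functions of the eigenvalues of $(X_eX_e^H)^{-1}X_aX_a^H$. The matrix $A=X_eX_e^H$ is independent of $X_a$ and unitarily invariant in law. These eigenvalues therefore have the law of those of $A^{-1/2}\operatorname{diag}(\lambda)A^{-1/2}$, where $\lambda$ lists the eigenvalues of $X_aX_a^H$. They are nondecreasing in $\lambda$. The comparison above now gives monotonicity of the power in the noncentrality roots.

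For canonical correlations, assume $N_1\le N_2$. By invariance we may write the data matrices as
$$X_1=[\Omega\ \ 0]X_2+Z,\qquad \Omega=\operatorname{diag}\Big(\rho_i/\sqrt{1-\rho_i^2}\Big),$$
with $X_2$ and $Z$ independent and standard. Condition on $X_2$, and rotate the samples so that its row space is spanned by the first $N_2$ coordinates. This gives a MANOVA problem whose sample roots determine the sample canonical correlations by an increasing transformation. Its nonzero noncentrality roots are proportional to the nonzero eigenvalues of $X_2^H\operatorname{diag}(\Omega^2,0)X_2$, which are nondecreasing in each $\rho_i$. Averaging over $X_2$ proves the lemma. ∎
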